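\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\newcommand{\x}{\bar{x}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\so}{\mathit{so}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\Spec}{\operatorname{Spec}}

\title[Converse and irreducibility theorems]
{Converse and irreducibility theorems for factorizations of classical group characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Ayyer and Behrend showed that a Schur polynomial in reciprocal pairs of variables
is, up to a simple prefactor, a product of an odd and an even orthogonal character
if its partition is self-complementary. We determine all cases in which such an identity holds:
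the shifted parts of the partition must form a symmetric set after at most one of them is deleted.
For partitions whose six middle parts are equal (seven, if a variable equal to~$1$ is adjoined),
we show that no other factorization of any kind exists, and we find the irreducible factors.
We also prove irreducibility for a proportion of all partitions which tends to~$1$
as the number of pairs grows.
\end{abstract}
\maketitle

\section{Introduction}
Restricting an irreducible character of a general linear group to a symplectic or orthogonal
subgroup amounts to evaluating a Schur polynomial at variables which occur in reciprocal pairs,
possibly together with~$1$. For some partitions the result splits into two factors, and these
splittings give product relations among numbers of plane partitions and alternating sign matrices.
Ayyer and Behrend~\cite[Thm.~1]{AB} proved that, for an even number of variables,
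this happens for every self-complementary partition. It is natural to ask exactly when
it happens, and whether the Schur polynomial can factorize in any other way.

Our main results are Theorems~\ref{thm1}--\ref{thm4}. Theorem~\ref{thm1} extends the
factorization to a larger class of partitions, which we call almost self-complementary.
Theorem~\ref{thm2} shows that, for every even number of variables, this class is the exact range of
the identity of Ayyer and Behrend. The other two theorems concern arbitrary factorizations.
Theorem~\ref{thm3} gives the complete factorization into irreducibles whenever the six or seven
middle parts of the partition are equal, with no condition on the remaining parts. In particular, it
settles the question for universal characters. Theorem~\ref{thm4} proves irreducibility under
coprimality conditions which most partitions satisfy. We do not obtain the complete factorization for every
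partition, and the statement that we expect is given as a conjecture in Section~\ref{results}.

The factorizations for rectangular shapes are due to Okada~\cite{Oka} and to Ciucu and
Krattenthaler~\cite{CK}. The results of~\cite{AB} were extended to skew shapes, and proved bijectively, by Ayyer and
Fischer~\cite{AF}, and were lifted to universal characters by Albion~\cite[Sec.~6]{Alb}.
See Ayyer and Kumari~\cite{AK} for related specializations. These results give sufficient conditions
for factorizations of this kind. The closest converse known to us is that of Mar\'{\i}n~\cite{Mar}, who determined when the
Schur polynomial vanishes after both $1$ and $-1$ are adjoined to the reciprocal pairs. Our proof of
Theorem~\ref{thm2} begins in the same way as that work, with leading terms and the uniqueness of products of Schur polynomials.
Irreducibility of unspecialized characters was studied by Dvornicich and Zannier~\cite{DZ} and by Rajan~\cite{Raj2},
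and we use their result for Schur polynomials. Serre's criterion, which we apply in Lemma~\ref{loci},
was used to show that certain ideals of symmetric polynomials are prime by Kumar and Martino~\cite{KM}.

The paper is organized as follows. Section~\ref{characters} defines the characters and lists the facts about them that we quote.
The theorems are stated in Section~\ref{results} and proved in Section~\ref{proofs}.
Section~\ref{applications} applies them to universal characters and to pairs of rectangles.

\section{Classical group characters}\label{characters}
Throughout, $\x=x^{-1}$, $z_i=x_i+\x_i$ and $\Pi=\prod_{i=1}^n(x_i^{1/2}+\x_i^{1/2})$.
A \emph{half-integer} is half of an odd integer.
For a set $E=\{e_1>\dots>e_m\}$, let $\Delta_E(y_1,\dots,y_m)=\det(y_i^{e_j})$.

The \emph{exponent set} of a partition $\lambda=(\lambda_1,\dots,\lambda_N)$, in which zero parts are allowed, is
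\[A=\{a_1>\dots>a_N\},\qquad a_j=\lambda_j+N-j.\]
Its \emph{gaps} are $g_j=a_j-a_{j+1}$, and the Schur polynomial is $s_\lambda=\Delta_A/\Delta_{\{N-1,\dots,0\}}$.
We take $N=2n$ or $N=2n+1$, with
\[X=(x_1,\dots,x_n,\x_1,\dots,\x_n)\qquad\text{or}\qquad X=(x_1,\dots,x_n,\x_1,\dots,\x_n,1),\]
respectively, and we put $S_\lambda=s_\lambda(X)$. This is a symmetric polynomial in $z_1,\dots,z_n$, and
irreducibility of $S_\lambda$ always refers to the ring $\CC[z_1,\dots,z_n]$.
Since $S_\lambda$ is unchanged when $A$ is translated or negated, we also write it as $s[A']$, where $A'$ is any translate of~$A$ or~$-A$.

Let $B=\{b_1>\dots>b_n\}$ consist of nonnegative integers or of positive half-integers, and let
$C=\{c_1>\dots>c_n\}$ consist of positive integers or of positive half-integers.
The \emph{even} and \emph{odd orthogonal characters} are
\[o[B]=\frac{\det\bigl(x_i^{b_j}+\x_i^{b_j}\bigr)}{(1+\delta_{b_n,0})\prod_{i<j}(z_i-z_j)},\qquad
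\so[C]=\frac{\det\bigl(x_i^{c_j}-\x_i^{c_j}\bigr)}{\prod_i(x_i^{1/2}-\x_i^{1/2})\prod_{i<j}(z_i-z_j)}.\]
In the notation of~\cite{AB}, these are $o^{\mathrm{even}}_\nu$ and $\so^{\mathrm{odd}}_\mu$, where
$b_j=\nu_j+n-j$ and $c_j=\mu_j+n-j+\frac12$. Each is a polynomial in $z$, or $\Pi$ times such a polynomial.
If $C$ consists of integers, then $\so[C]/\Pi$ is a symplectic character.

The \emph{top form} of a polynomial in $z$ is its homogeneous part of highest degree.
For a partition~$\alpha$, we write $|\alpha|$ for its size, $\ell(\alpha)$ for its number of nonzero parts,
$\alpha'$ for its conjugate, and $\alpha^-$ for $(\alpha_2,\alpha_3,\dots)$.
Standard facts about symmetric functions can be found in Macdonald~\cite[Ch.~I]{Mac}. We also use the following.
\begin{itemize}
\item[(P1)] (Dvornicich and Zannier~\cite{DZ}; see also~\cite{Raj2}.) A Schur polynomial in at least three independent variables,
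whose partition has last part~$0$ and gaps with greatest common divisor~$1$, is constant or irreducible over~$\CC$.
\item[(P2)] (Rajan~\cite{Raj1}.) A tensor product of nontrivial finite-dimensional irreducible representations of $\mathfrak{sl}_n(\CC)$
determines its factors up to order.
\item[(P3)] (Koike~\cite{Koi}.) If $\lambda=(k+\alpha_1,k+\alpha_2,\dots,k-\beta_2,k-\beta_1)$, for partitions $\alpha$ and $\beta$
with $\ell(\alpha)+\ell(\beta)\le N$, then
\[S_\lambda=\sum_\nu(-1)^{|\nu|}\,s_{\alpha/\nu}(X)\,s_{\beta/\nu'}(X).\]
\end{itemize}

\section{Main results}\label{results}
We state the results in Subsection~\ref{primary}, and restate Theorem~\ref{thm3} in terms of a pair of partitions in Subsection~\ref{alt}.

\subsection{Primary statements}\label{primary}
A partition is self-complementary if and only if its exponent set is symmetric about some point.
We call it \emph{almost self-complementary} if its exponent set is symmetric after the deletion of at most one element.

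\begin{theorem}\label{thm1}
Let $B$ be a set of nonnegative numbers and $C$ a set of $n$ positive numbers, all of them integers or all of them half-integers.
\begin{itemize}
\item[(i)] If $|B|=n$ and $B\setminus\{0\}\subseteq C$, then $\;\Pi\,s[B\cup-C]=\so[C]\;o[B]$.
\item[(ii)] If $|B|=n+1$ and $C\subset B$, then
$\;2\,\Pi\,s[B\cup-C]=(1+\delta_{\min B,0})\,\so[C]\;o[B](x_1,\dots,x_n,1)$.
\end{itemize}
\end{theorem}

On translating the center of symmetry to~$0$, and negating if necessary, one sees that the partitions
occurring in Theorem~\ref{thm1} are exactly the almost self-complementary ones.

\begin{theorem}\label{thm2}
Let $N=2n$, let $\lambda$ be any partition with $N$ parts, and let $o[B]$ and $\so[C]$ be any even and odd orthogonal characters
in $n$ variables. If $\Pi\,S_\lambda=\so[C]\,o[B]$, then $B$ and $C$ satisfy the hypotheses of Theorem~\ref{thm1}(i), and
$A$ or $-A$ is a translate of $B\cup-C$. In particular, such an identity exists if and only if $\lambda$ is almost self-complementary.
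\end{theorem}

\begin{theorem}\label{thm3}
Let $n\ge4$ and $N\in\{2n,2n+1\}$, and suppose that $\lambda_{n-2}=\dots=\lambda_{N-n+3}=k$.
If $\lambda_1=k$ or $\lambda_N=k$, then $S_\lambda$ is irreducible or equal to~$1$.
Otherwise, $S_\lambda$ is irreducible unless $\lambda$ is almost self-complementary. In that case it has exactly two irreducible factors,
namely those given by Theorem~\ref{thm1} after $\Pi$ is cancelled.
\end{theorem}

\begin{theorem}\label{thm4}
Let $N=2n$, and suppose that, for some $r$ with $2\le r\le n-2$,
\begin{itemize}
\item[(i)] $\gcd(g_1,\dots,g_{r-1})=\gcd(g_{r+1},\dots,g_{N-r-1})=\gcd(g_{N-r+1},\dots,g_{N-1})=1$,
\item[(ii)] the tuples $(g_1,\dots,g_r)$, $(g_{N-1},\dots,g_{N-r})$ and $(1,\dots,1)$ are pairwise distinct,
\item[(iii)] $g_n$ divides neither $g_{n-1}$ nor $g_{n+1}$.
\end{itemize}
Then $S_\lambda$ is irreducible.
\end{theorem}

We make some remarks on these results.
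\begin{itemize}
\item The case $B=C$ of Theorem~\ref{thm1}(i) is \cite[Thm.~1]{AB}. The case in which $C\setminus B=\{\max C\}$ follows from
\cite[Thm.~2]{AB} with $\lambda_n=0$. The cases of Theorem~\ref{thm1}(ii) in which $B\setminus C$ is $\{\max B\}$ or $\{\min B\}$
are \cite[Thm.~3]{AB}. Allowing the unpaired exponent to lie anywhere requires only the determinant operations of~\cite{AB}.
The substance of this paper lies in Theorems~\ref{thm2}--\ref{thm4}.
\item Let the gaps be chosen uniformly and independently from $\{1,\dots,M\}$, and let $r\ge3$. As $M\to\infty$, the probability that
the hypotheses of Theorem~\ref{thm4} hold tends to $\zeta(r-1)^{-2}\zeta(N-2r-1)^{-1}$.
For $r=\lfloor n/2\rfloor$, this tends to~$1$ as $n\to\infty$.
\item Some coprimality hypothesis is needed. Suppose that all but at most one of the $a_j$ are congruent modulo some $d\ge2$,
and that $\omega^d=1\ne\omega$. At $x_2=\omega x_1$, two row operations on $\Delta_A(X)$ produce two rows supported in the same single column.
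Hence $S_\lambda$ vanishes there.
\end{itemize}

We expect that there are no further sources of factors. Outside the ranges of Theorems~\ref{thm3} and~\ref{thm4},
we have not proved this.

\begin{conjecture}
For $N=2n\ge4$, the polynomial $S_\lambda$ is irreducible unless $\lambda$ is almost self-complementary, or all but at most one
of the $a_j$ are congruent modulo some $d\ge2$.
\end{conjecture}

\subsection{An alternative statement}\label{alt}
The partitions in Theorem~\ref{thm3} are those of the form in (P3) with $\ell(\alpha),\ell(\beta)\le n-3$. Define
\[\alpha\prec\beta\quad\Longleftrightarrow\quad\{\alpha_i-i:i\ge1\}\subset\{\beta_i-i+1:i\ge1\}.\]
The second set then has exactly one extra element, namely $|\beta|-|\alpha|$. For example, $\alpha\prec\beta$ holds if $\alpha=\beta^-$,
or if $\beta$ is obtained by removing the first column of~$\alpha$.
We will prove that, for nonempty $\alpha$ and $\beta$ with $\ell(\alpha),\ell(\beta)\le n-3$, the following are equivalent.
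\begin{itemize}
\item[(a)] $S_\lambda$ is reducible.
\item[(b)] $\lambda$ is almost self-complementary.
\item[(c)] $\alpha=\beta$, $\alpha\prec\beta$ or $\beta\prec\alpha$.
\end{itemize}

\section{Proofs}\label{proofs}
Theorems~\ref{thm1} and~\ref{thm2} follow from the determinant formulae. For Theorems~\ref{thm3} and~\ref{thm4},
we study how the zero sets of two factors would have to meet at infinity.

\subsection{Products of characters}
\begin{proof}[Proof of Theorem~\ref{thm1}]
In $\Delta_{B\cup-C}(X)$, replace the rows of $x_i$ and $\x_i$ by their sum and difference, and double the last row if $N$ is odd.
The column with exponent $e$ now has an even block with entries $x_i^e+\x_i^e$ (followed by~$2$ if $N$ is odd), and an odd block
with entries $x_i^e-\x_i^e$.

In case~(i), add column $-b$ to column $b$ for each nonzero $b\in B$. The odd blocks of the $n$ columns indexed by $B$ then vanish.
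In case~(ii), subtract column $c$ from column $-c$ for each $c\in C$. The even blocks of the $n$ columns indexed by $-C$ then vanish.
In both cases the matrix is block triangular, and its determinant is a nonzero constant times the product of the numerators of
$o[B]$ and $\so[C]$.

The Vandermonde determinant of $X$ is $\pm\prod_i(x_i-\x_i)\prod_{i<j}(z_i-z_j)^2$, multiplied by $\prod_i(z_i-2)$ if $N$ is odd.
So the two sides of each identity are proportional. Their lexicographically leading coefficients agree, being $1$ in~(i) and $2$ in~(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Comparing exponents of $x_1$ modulo~$1$ shows that the elements of $B\cup C$ are all integers or all half-integers.
Clearing denominators gives
\begin{equation}\label{alternants}
\Delta_A(X)=\kappa\,\det\bigl(x_i^{b_j}+\x_i^{b_j}\bigr)\det\bigl(x_i^{c_j}-\x_i^{c_j}\bigr)
\end{equation}
for a constant $\kappa\ne0$. Let $A^+$ and $A^-$ consist of the $n$ largest and the $n$ smallest elements of~$A$.
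The parts of highest total degree in~\eqref{alternants} show that $\Delta_{A^+}\Delta_{-A^-}$ is proportional to $\Delta_B\Delta_C$,
in the variables $x_1,\dots,x_n$. By (P2), or trivially if $n=1$, the sets $A^+$ and $-A^-$ are translates of $B$ and $C$ in some order.
After negating and translating $A$, we may assume that $A^+=B$. Comparing total degrees then gives $A^-=-C$.

Now put $x_i=q^{i-1/2}$, and write $\langle m\rangle=q^{m/2}-q^{-m/2}$. All three determinants in~\eqref{alternants}
reduce to Vandermonde determinants. Up to nonzero constants, they equal
\[\prod_{j<k}\langle a_j-a_k\rangle,\qquad
\prod_{b_j>0}\frac{\langle2b_j\rangle}{\langle b_j\rangle}\prod_{j<k}\langle b_j-b_k\rangle\langle b_j+b_k\rangle,\qquad
\prod_j\langle c_j\rangle\prod_{j<k}\langle c_j-c_k\rangle\langle c_j+c_k\rangle.\]
The functions $\langle m\rangle$ with $m>0$ are multiplicatively independent modulo constants, since the least positive zero of
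$\sin(m\theta/2)$ decreases strictly with~$m$. Therefore
\[\sum_{j,k}t^{b_j+c_k}=\sum_{j<k}\bigl(t^{b_j+b_k}+t^{c_j+c_k}\bigr)+\sum_j\bigl(t^{2b_j}-t^{b_j}+t^{c_j}\bigr).\]
In terms of $P(t)=1+\sum_j(t^{c_j}-t^{b_j})$, this says that $P(t)^2=P(t^2)$.
If $P$ had at least two terms, with lowest exponents $u<u'$, then $t^{u+u'}$ would occur in $P(t)^2$ but not in $P(t^2)$.
Since $P(1)=1$, we get $P=t^m$ for some~$m$. Thus $\sum_jt^{c_j}-\sum_jt^{b_j}=t^m-1$, and $B\setminus\{0\}\subseteq C$.
\end{proof}

\subsection{Two determinantal varieties}\label{varieties}
Let $\Lambda_n$ be the graded ring of symmetric polynomials in $z_1,\dots,z_n$. It is a polynomial ring, and we identify the points of
$\Spec\Lambda_n$ with monic polynomials $P(T)=\prod_i(T-z_i)$. In this subsection and the next, symmetric functions
written without arguments are evaluated at $z_1,\dots,z_n$, and $h_j$ is the complete symmetric function.
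For coprime $f$ and $g$, let $[f,g]$ be the codimension~$2$ cycle of the ideal $(f,g)$.
For a homogeneous ideal $I$, let $H_I(t)$ be the Hilbert series of $I$ divided by that of~$\Lambda_n$.

Let $\alpha$ be a nonempty partition with $\ell=\ell(\alpha)\le n-3$, and put $a=|\alpha|$.
In terms of the column vectors $\gamma_j=(h_{\alpha_i-i+j})_{1\le i\le\ell}$, the Jacobi--Trudi identity gives
\[\tau:=s_\alpha=\det(\gamma_1,\gamma_2,\dots,\gamma_\ell),\qquad
\tau_1:=s_{\alpha/(1)}=\det(\gamma_0,\gamma_2,\dots,\gamma_\ell).\]
By (P1), $\tau$ is irreducible, and hence coprime to $\tau_1$. Let $K_\alpha$ and $R_\alpha$ be the schemes defined by the maximal minors of
$(\gamma_0,\dots,\gamma_\ell)$ and of $(\gamma_2,\dots,\gamma_\ell)$. Their ideals are
\begin{align*}
I(K_\alpha)&=\bigl(s_{\alpha/(1^k)}:0\le k\le\ell\bigr),\\
I(R_\alpha)&=\bigl(s_{(\alpha_1+1,\dots,\alpha_{i-1}+1,\alpha_{i+1},\dots,\alpha_\ell)}:1\le i\le\ell\bigr).
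\end{align*}
Each has a unique generator of least degree. These are $s_{\alpha/(1^\ell)}$, of degree $a-\ell$, and $s_{\alpha^-}$, of degree $a-\alpha_1$.
So $K_\alpha$ is empty exactly when $\alpha$ is a column, and $R_\alpha$ is empty exactly when $\alpha$ is a row.
We take both to be empty for $\alpha=\emptyset$. Finally, put $M_\alpha(t)=\sum_{i\ge1}(t^{\alpha_i-i}-t^{-i})$.
By \cite[I.(1.7)]{Mac}, $M_{\alpha'}(t)=-t^{-1}M_\alpha(t^{-1})$.

\begin{lemma}\label{loci}
The ring $\Lambda_n/(\tau)$ is a normal domain. Each of $K_\alpha$ and $R_\alpha$ is empty, or is integral and Cohen--Macaulay
of codimension~$2$. Moreover,
\begin{align}
H_{I(K_\alpha)}(t)&=t^a\Bigl(\sum_{k=0}^\ell t^{-k}-\sum_{i=1}^\ell t^{\alpha_i-i}\Bigr)=t^a\bigl(1-M_\alpha(t)\bigr),\label{HK}\\
H_{I(R_\alpha)}(t)&=t^a\Bigl(\sum_{i=1}^\ell t^{i-1-\alpha_i}-\sum_{j=1}^{\ell-1}t^j\Bigr)=t^a\bigl(1-M_{\alpha'}(t)\bigr),\label{HR}\\
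[\tau,\tau_1]&=K_\alpha+R_\alpha.\label{KR}
\end{align}
\end{lemma}
\begin{proof}
For $m\in\{n-1,n,n+1\}$, let $E_m(\alpha)=\{\alpha_i+m-i:1\le i\le m\}$, and let $V_m$ be the span of the $T^e$ with $e\in E_m(\alpha)$.
Consider the reduction map $\rho_P\colon V_m\to\CC[T]/(P)$.
The functionals which send $f$ to the sum of the finite residues of $T^jf/P$, for $0\le j<n$, form a basis of the dual of $\CC[T]/(P)$.
They send $T^e$ to $h_{e+j-n+1}$. So $\rho_P$ has the matrix $(h_{\alpha_i-i+j})$, with $1\le i\le m$ and $m-n<j\le m$.
Its rows with $i>\ell$ vanish in the columns $j\le\ell$, and are unitriangular in the other columns.
Hence the scheme $Z_m$ on which $\rho_P$ does not have maximal rank is $K_\alpha$, $\{\tau=0\}$ or $R_\alpha$,
for $m=n-1$, $n$ or $n+1$, respectively. Its components have codimension at most $c=|m-n|+1$.

For $P\in Z_m$, let $U$ be the kernel of $\rho_P$, and let $\Phi$ be the space of functionals on $\CC[T]/(P)$ which vanish on its image.
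Both are nonzero, and $\dim U-\dim\Phi=m-n$. Let $v=wP\in U$ and $\varphi\in\Phi$.
The derivative of the remainder of $v$ in a direction $\dot P$ is $-w\dot P$ modulo~$P$.
So the tangent space at $P$ of the scheme on which the rank is at most that of $\rho_P$ is cut out by the linear forms
$\dot P\mapsto\varphi(w\dot P)$. Call $P$ \emph{bad} if such a form is zero for some nonzero $v$ and~$\varphi$.

If $P$ is bad, then $\varphi$ vanishes on $V_m$ and on all multiples of $\gcd(P,w)$. Since $V_m$ contains all polynomials of degree less than
$m-\ell$, this gcd has degree greater than $m-\ell$. Thus $v=u^2u_1$ for some monic $u$ of degree $m-\ell$.
As $u$ and $u_1$ vary with $u^2u_1\in V_m$, the derivative of $u^2u_1$ is a multiple of $u$ lying in $V_m$.
These multiples form a space of dimension~$\ell$, so such $v$ form a cone of dimension at most~$\ell$.
A nonzero $v$ has finitely many monic divisors. Therefore the bad points form a set of dimension at most $\ell-1\le n-4$.

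If $P$ is not bad, then the linear forms span a space of dimension at least $\dim U+\dim\Phi-1$. This is Hopf's lemma on complex bilinear maps
without zero divisors~\cite[Ch.~III]{ACGH}. The bound equals $c$ if the rank drops by exactly one, and is at least $c+2$ otherwise.
So $Z_m$ is smooth of codimension $c$ outside a set of codimension at least $c+2$.
A determinantal scheme of the expected codimension is Cohen--Macaulay, so $Z_m$ is normal by Serre's criterion.
Being a cone, it is connected, and hence integral or empty.

The Hilbert--Burch resolution~\cite[Sec.~20.4]{Eis} gives \eqref{HK} and~\eqref{HR}, and these formulae also hold for the unit ideal.
By linear algebra, the common zero set of $\tau$ and $\tau_1$ is $K_\alpha\cup R_\alpha$. By \eqref{HK} and~\eqref{HR},
\[\bigl(1-H_{I(R_\alpha)}(t)\bigr)+t^{2a-1}\bigl(1-H_{I(K_\alpha)}(t^{-1})\bigr)=(1-t^a)(1-t^{a-1}).\]
The coefficients of $(1-t)^2$ at $t=1$ show that the two sides of~\eqref{KR} have the same degree.
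This proves~\eqref{KR}, including when $K_\alpha=R_\alpha$.
\end{proof}

We can \emph{specialize} a cycle of $\Spec\Lambda_n$ as $z_1\to\infty$. That is, we pull it back along the finite flat map
$\mathbb{A}^1\times\Spec\Lambda_{n-1}\to\Spec\Lambda_n$, take the closure in $\mathbb{P}^1\times\Spec\Lambda_{n-1}$, and intersect with the
fiber at~$\infty$. This operation is additive. If $f$ vanishes on a scheme, then its leading coefficient in $z_1$ vanishes on the
specialized scheme. If $f$ and $g$ have coprime leading coefficients $f_0$ and $g_0$, then $[f,g]$ specializes to $[f_0,g_0]$.
The leading coefficient of $s_{\alpha/\nu}$ is $s_{\alpha^-/\nu}$ whenever $\nu\subseteq\alpha^-$.

\begin{lemma}\label{special}
The cycles $K_\alpha$ and $R_\alpha$ specialize to $K_{\alpha^-}$ and $R_{\alpha^-}$.
\end{lemma}
\begin{proof}
If $\ell=1$, then $\tau$ has leading coefficient~$1$, and the claim is clear. Otherwise, every listed generator of $I(K_{\alpha^-})$
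is the leading coefficient of a generator of $I(K_\alpha)$, and likewise for~$R$. So the specializations are at most $K_{\alpha^-}$ and
$R_{\alpha^-}$. By \eqref{KR} for $\alpha$ and for $\alpha^-$, their sum is $K_{\alpha^-}+R_{\alpha^-}$.
\end{proof}

\begin{lemma}\label{rectangle}
Let $\ell(\beta)\le n-3$, $\beta_1\le\alpha_1$ and $\alpha_1\ge2$. Suppose that $s_\beta\in I(K_\alpha)$, and that neither $\alpha=\beta$
nor $\alpha\prec\beta$ holds. Then $\beta_1=\alpha_1$, $\alpha$ is a rectangle, and $\beta$ is not a rectangle.
\end{lemma}
\begin{proof}
Put $E=E_{n-1}(\alpha)$ and $E'=E_n(\beta)$, and let $v$ be a generic polynomial with exponents in~$E$.
It has degree $\alpha_1+n-2\ge n$, and its roots are distinct because $0,1\in E$.
Any $n$ of the roots give a point of $K_\alpha$, so $\Delta_{E'}$ vanishes at them.
Hence the matrix $(y^e)$, indexed by the roots $y$ and by $e\in E'$, has rank less than~$n$.
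So some nonzero multiple $wv$ has all its exponents in $E'$, and $\deg w\le\beta_1-\alpha_1+1\le1$.

If $w$ is constant, then $E\subset E'$, so $\alpha\prec\beta$. If $w$ is a constant times $T$, then $E'=(E+1)\cup\{0\}$, so $\alpha=\beta$.
Thus $w$ has two terms, and $\beta_1=\alpha_1$. Since $v$ is generic, at most one element of $E\cup(E+1)$ fails to occur as an exponent in $wv$.
This union has $n+d$ elements, where $d\ge1$ is the number of distinct nonzero parts of~$\alpha$.
Therefore $\alpha=(p^k)$ is a rectangle, and $E'$ is $E\cup(E+1)$ with one element removed.

The set $E\cup(E+1)$ consists of two intervals, separated by $p-1\ge1$ missing integers. If $\beta$ were a rectangle, then the removed element would
be adjacent to these missing integers. This gives $\beta=(p^k)$ or $\beta=(p^{k+1})$, and both are excluded.
\end{proof}

\subsection{Complete factorization}
\begin{proof}[Proof of Theorem~\ref{thm3}]
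Write $\lambda$ as in (P3), and put $a=|\alpha|$, $b=|\beta|$, $\tau=s_\alpha$, $\sigma=s_\beta$, $\tau_1=s_{\alpha/(1)}$ and
$\sigma_1=s_{\beta/(1)}$. Let a hat denote evaluation of a symmetric function at $X$. If $f$ is homogeneous of degree $d$, then $\hat f-f$ has degree
less than $d$ in~$z$, since this holds for power sums. By (P3),
\begin{equation}\label{expansion}
S_\lambda=\hat\tau\hat\sigma-\hat\tau_1\hat\sigma_1+\hat W+(\text{terms of degree at most }a+b-6),
\end{equation}
where $W=s_{\alpha/(2)}s_{\beta/(1,1)}+s_{\alpha/(1,1)}s_{\beta/(2)}$. The top form of $S_\lambda$ is thus $\tau\sigma$.
By (P1), $S_\lambda$ is irreducible or $1$ if $\alpha$ or $\beta$ is empty.
From now on let both be nonempty. Then the factors in any proper factorization of $S_\lambda$ are irreducible,
with top forms proportional to $\tau$ and~$\sigma$.

\emph{Proof that (c) implies (b).} If $\alpha=\beta$, then $A$ is symmetric. Let $\alpha\prec\beta$.
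For even $N$, the set $A$ is a translate of $B\cup-C$, with $B=\{\alpha_i+n-i\}_{i\le n}$ and $C=\{\beta_i+n+1-i\}_{i\le n}$,
and $B\setminus\{0\}\subseteq C$. For odd $N$, the set $-A$ is a translate of $B\cup-C$, with
$B=\{\beta_i+n+\frac32-i\}_{i\le n+1}$ and $C=\{\alpha_i+n+\frac12-i\}_{i\le n}$, and $C\subset B$. The case $\beta\prec\alpha$ is symmetric.

\emph{Proof that (b) implies (a).} Apply Theorem~\ref{thm1}. After possibly interchanging $\alpha$ and $\beta$, the set $-C$ is a translate of
the set of the $n$ smallest elements of~$A$. The factor coming from $\so[C]$ then has top form $(z_1\cdots z_n)^e\sigma$ for some $e\ge0$.
This divides $\tau\sigma$, so $e=0$. Hence the two factors have top forms proportional to $\sigma$ and~$\tau$.

\emph{Proof that (a) implies (c).} Suppose that (a) holds and (c) fails. Write $S_\lambda=FG$, with $F=\hat\tau+f$, $G=\hat\sigma+g$,
$\deg f<a$ and $\deg g<b$. Since $\tau$ and $\sigma$ are distinct irreducibles, $F$ and $G$ are unique, and therefore symmetric.
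Let $J=(\tau,\sigma)\subset\Lambda_n$. We use the following observation twice.
\begin{itemize}
\item[($*$)] If $F_1,G_1\in\Lambda_n$ have top forms $\tau,\sigma$, and $f_1,g_1\in\Lambda_n$ with $\deg f_1<a$, then the top form of
$f_1G_1+g_1F_1$ lies in~$J$.
\end{itemize}
Indeed, the top forms of the two summands cannot cancel, as $\tau$ would then divide the top form of~$f_1$.

Applying ($*$) to $fG+g\hat\tau=S_\lambda-\hat\tau\hat\sigma$ gives $\tau_1\sigma_1\in J$. So there is an exact sequence
\[\Lambda_n/(J,\sigma_1)\xrightarrow{\ \tau_1\ }\Lambda_n/J\longrightarrow\Lambda_n/(J,\tau_1)\longrightarrow0.\]
Taking lengths at the minimal primes of $J$, and using~\eqref{KR}, we obtain
\[0\ne Y:=[\tau,\sigma]\le[\tau,\tau_1]+[\sigma,\sigma_1]=K_\alpha+R_\alpha+K_\beta+R_\beta.\]
By Lemma~\ref{loci}, $Y$ is therefore the sum of some of the nonempty varieties among these four.

We recall the basic fact about linkage~\cite{PS}. If $I\supseteq J$ is Cohen--Macaulay of codimension~$2$, then $I'=J:I$ is unmixed or the unit ideal,
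the cycles of $I$ and $I'$ add up to $Y$, and $I'/J\cong\operatorname{Ext}^2(\Lambda_n/I,\Lambda_n)(-a-b)$.
Hence, if $Y=Z+Z'$ for two of our varieties, of which one may be empty, then
\begin{equation}\label{link}
H_{I(Z')}(t)+t^{a+b}H_{I(Z)}(t^{-1})=t^a+t^b.
\end{equation}
Up to interchanging $\alpha$ and $\beta$, there are six cases. We show that each is impossible.

\emph{Case 1: $Y=R_\alpha$ or $Y=K_\alpha$.} Then $J$ is the corresponding prime ideal, and $H_J=t^a+t^b-t^{a+b}$.
If $Y=R_\alpha$, the highest power of $t$ in~\eqref{HR} gives $b=\ell(\alpha)-1\le a-\alpha_1$.
So $\sigma$ is the generator of least degree, and $\beta=\alpha^-\prec\alpha$.
If $Y=K_\alpha$, then \eqref{HK} gives $b=\alpha_1-1\le a-\ell(\alpha)$ in the same way. So $\beta$ is $\alpha$ with its first column removed,
and $\alpha\prec\beta$.

\emph{Case 2: $Y=K_\alpha+R_\beta$.} By \eqref{HK} and~\eqref{HR}, equation~\eqref{link} becomes
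$1+tM_\beta(t)-M_\alpha(t)=t^{b-a}$. For large $L$, the left side is
$\sum_{i\le L+1}t^{\beta_i-i+1}-\sum_{i\le L}t^{\alpha_i-i}$. So $\alpha\prec\beta$.

\emph{Case 3: $Y$ includes both $K_\alpha$ and $K_\beta$.} We may assume that $\beta_1\le\alpha_1$. By Lemma~\ref{rectangle},
$\alpha_1=\beta_1$ and $\beta$ is not a rectangle. The same lemma with $\alpha$ and $\beta$ interchanged shows that $\beta$ is a rectangle.

\emph{Case 4: $Y=R_\alpha+R_\beta$.} Consider any distinct nonempty $\alpha$ and $\beta$, of length at most $n-3$, with
$[s_\alpha,s_\beta]=R_\alpha+R_\beta$, where one summand may be empty. The calculation of Case~2 gives $\alpha'\prec\beta$,
with extra element $b-a$. The least integer missing from $\{\alpha'_i-i\}$ is $-\alpha_1$, and the least missing from $\{\beta_i-i+1\}$ is
$1-\ell(\beta)$. So $\ell(\beta)=\alpha_1+1$ or $b=a-\alpha_1$. In the second event, $\sigma$ is the generator of least degree of $I(R_\alpha)$. Thus
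\begin{equation}\label{dichotomy}
\ell(\beta)=\alpha_1+1\quad\text{or}\quad\beta=\alpha^-,
\end{equation}
and the same holds with $\alpha$ and $\beta$ interchanged.

We claim that one of the two partitions is a staircase $(k,k-1,\dots,1)$, and that the other has length $k+1$. We use induction on $\ell(\alpha)+\ell(\beta)$.
If $\alpha^-=\beta^-$, then the lengths are equal, and \eqref{dichotomy} gives $\alpha_1=\beta_1$, which is impossible.
So Lemma~\ref{special} gives $[s_{\alpha^-},s_{\beta^-}]=R_{\alpha^-}+R_{\beta^-}$.
If one of $\alpha^-$ and $\beta^-$ is empty, this forces the other to be a row. Otherwise the induction hypothesis applies.
In both events we may assume that $\alpha^-=(k-1,\dots,1)$ and $\ell(\beta)=k+1$, for some $k\ge1$. Then \eqref{dichotomy} gives $\alpha_1=k$,
which proves the claim. Since a staircase is self-conjugate, we get $\alpha=\alpha'\prec\beta$.

\emph{Case 5: $Y=K_\alpha+R_\alpha$.} By \eqref{KR}, $\sigma$ and $\tau_1$ have the same divisor on the normal cone $\{\tau=0\}$.
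So $b=a-1$, and $\sigma$ is proportional to $\tau_1$. As Schur polynomials are linearly independent, $\alpha=(p^k)$ and $\beta=(p^{k-1},p-1)$.
Here $p,k\ge2$, since $K_\alpha$ and $R_\alpha$ are nonempty. Now $\hat\tau_1=\hat\sigma$, so \eqref{expansion} gives
\[(f+\hat\sigma_1)\,G+g\,(\hat\tau-\hat\sigma_1)=\hat W+(\text{terms of degree at most }a+b-6).\]
By ($*$), $W\in J\subseteq I(R_\alpha)$. For $k\ge3$, the leading coefficient of $W$ in $z_1$ is the same expression for $\alpha^-$ and $\beta^-$.
By Lemma~\ref{special}, we may therefore assume that $k=2$. Then $I(R_\alpha)=(h_p,h_{p+1})$, and the Jacobi--Trudi identity gives
$W\equiv h_{p-1}^3h_{p-2}$ modulo this ideal. The ideal is prime and has no nonzero elements of degree less than~$p$, so this is a contradiction.

\emph{Case 6: $Y=K_\alpha+R_\alpha+R_\beta$.} By normality, $\sigma\equiv Q\tau_1\pmod\tau$ for some homogeneous $Q$ of degree $b-a+1$.
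Then $[\tau,Q]=R_\beta$, so $I(R_\beta)=(\tau,Q)$, and $H_{I(R_\beta)}=t^a+t^{b-a+1}-t^{b+1}$. Comparison with~\eqref{HR} shows that
$\beta=(\beta_1,u)$ has two rows, and that $a\in\{u,\beta_1+1\}$. The prime ideal $\mathfrak p=I(R_\beta)=(h_u,h_{\beta_1+1})$ contains~$\tau$.
If $a=u$, then $\alpha=(u)$, whereas $R_\alpha$ is nonempty. So $a=\beta_1+1$. By (P1), $h_j\notin\mathfrak p$ for $0\le j<a$ with $j\ne u$.

If $\alpha^-\ne(u)$, then specialization gives $[s_{\alpha^-},h_u]=K_{\alpha^-}+R_{\alpha^-}$. As in Case~5, $h_u$ is then proportional to
$s_{\alpha^-/(1)}$. This leaves three possibilities, in which congruences are modulo~$\mathfrak p$.
\begin{itemize}
\item If $\alpha^-=(u)$, then $\tau\equiv-h_{a-u+1}h_{u-1}$, with $a-u+1>u$. This forces $u=1$, and so $\alpha=\beta$.
\item If $\alpha^-=(u+1)$, then $\tau\equiv h_{\alpha_1}h_{u+1}$, with $u+1\le\alpha_1<a$. This is not in $\mathfrak p$.
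\item If $\alpha^-=(1,1)$ and $u=1$, then $\tau\equiv-h_{a-2}h_2$. This forces $\alpha=(1,1,1)$, and so $K_\alpha$ is empty.
\end{itemize}
Each possibility is contradictory, which completes the proof.
\end{proof}

\subsection{Coprime gaps}
\begin{proof}[Proof of Theorem~\ref{thm4}]
Let $\ini_k$ denote the part of a Laurent polynomial of highest total degree in $x_1,\dots,x_k$. This operation is multiplicative.
The lexicographically leading monomial of $S_\lambda$ maximizes all of these degrees at once. The same is therefore true for each factor of
$S_\lambda$, and so the operations $\ini_k$ commute on the factors. Laplace expansion gives
\begin{equation}\label{initial}
\ini_kS_\lambda=(\text{a monomial in }x_1,\dots,x_k)\cdot\tau_k\,\sigma_k\cdot s[\{a_{k+1},\dots,a_{N-k}\}].
\end{equation}
Here $\tau_k$ and $\sigma_k$ are the Schur polynomials in $x_1,\dots,x_k$ with last part~$0$ and with gaps $(g_1,\dots,g_{k-1})$ and
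$(g_{N-1},\dots,g_{N-k+1})$, and the final factor involves only $x_{k+1},\dots,x_n$.
For $k>r$, the polynomials $\tau_k$ and $\sigma_k$ are distinct irreducibles, by (i), (ii) and~(P1).

Let $F^+$ and $F^-$ be the irreducible factors of $S_\lambda$ for which $\tau_n\mid\ini_nF^+$ and $\sigma_n\mid\ini_nF^-$.
By commutation and the separation of variables in~\eqref{initial}, $\tau_k\mid\ini_kF^+$ for all $k>r$.
For $k=n-1$, the final factor in~\eqref{initial} is $(x_n^{g_n}-\x_n^{g_n})/(x_n-\x_n)$. For each of its zeros $\eta$, let $F_\eta$ be the
irreducible factor of $S_\lambda$ for which $x_n-\eta$ divides $\ini_{n-1}F_\eta$.

We claim that $F_\eta=F^+$ if, for some $k$ with $r<k<n$, we have $\eta^{2g_k}\ne1$, and $\eta^{2g_j}=1$ for all $k<j<N-k$.

Let $D$ be the alternant with exponents $a_{k+1},\dots,a_{N-k}$ in the variables $x_i,\x_i$ with $i>k$. Let $D^*$ be the same alternant with
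$a_{k+1}$ replaced by~$a_k$. At $x_n=\eta$, the rows of $x_n$ and $\x_n$ in $D$ are proportional. The zero of $D$ along $x_n=\eta$ is simple,
since the leading coefficient of $D$ in the other variables is $\pm(x_n^{g_n}-\x_n^{g_n})$. By commutation, $x_n-\eta$ divides $\ini_kF_\eta$.
In $D^*$, these two rows fail to be proportional in exactly one column, and the relevant cofactor is a nonzero alternant.
So $D^*$ does not vanish identically on $x_n=\eta$.

Replace $x_i$ by $x_i/t$ for $i\le k$, and expand $\Delta_A(X)$ along the first $k$ rows. After multiplication by a power of $t$, it becomes
\begin{equation}\label{local}
\Delta\,U+t^{g_k}V,\qquad\text{with}\quad U|_{t=0}=\pm\Delta^-D,\quad V|_{t=0}=\pm\Delta^*\Delta^-D^*.
\end{equation}
Here $U$ and $V$ are polynomial in $t$. The alternants $\Delta$ and $\Delta^*$ are in $x_1,\dots,x_k$, with exponents $a_1,\dots,a_k$ and
$a_1,\dots,a_{k-1},a_{k+1}$, and $\Delta^-$ is the alternant in $\x_1,\dots,\x_k$ with the $k$ smallest exponents.
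By (i), (ii) and (P1), $\tau_k$ divides neither $\Delta^*$ nor $\Delta^-$.

Take a generic point of the locus $t=\tau_k=0$, $x_n=\eta$. There $V\ne0$, and $\Delta$, $U$ and $t$ are part of a system of local coordinates.
So the germ defined by~\eqref{local} is smooth outside $\Delta=U=t=0$. It is therefore normal, and hence irreducible.
But both $F^+$ and $F_\eta$, rescaled by powers of $t$, vanish at this point. So they coincide, which proves the claim.
Symmetrically, $F_\eta=F^-$ if the hypothesis holds with $g_{N-k}$ in place of~$g_k$.

By the middle condition in~(i), one of these two statements applies to every~$\eta$. By~(iii), both apply to $\eta=e^{\pi i/g_n}$ with $k=n-1$.
So $F^+$, $F^-$ and all $F_\eta$ are the same factor $F$. It is symmetric up to sign, because $\tau_n$ occurs only once in $\ini_nS_\lambda$.
Put $G=S_\lambda/F$. Then $\ini_nG$ and $\ini_{n-1}G$ are monomials, and they are equal by commutation.
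The first has equal exponents in all variables, by symmetry. The second is free of $x_n$, by invariance under $x_n\mapsto\x_n$.
So $G$ has degree~$0$ in $z$, and $S_\lambda$ is irreducible.
\end{proof}

\section{Applications}\label{applications}
\subsection{Universal characters}
Koike's universal rational character, with its two alphabets identified, is the symmetric function
\[\mathit{rs}_{\alpha,\beta}=\sum_\nu(-1)^{|\nu|}s_{\alpha/\nu}\,s_{\beta/\nu'}.\]
Let $o_\alpha$ and $\mathit{sp}_\beta$ be the universal orthogonal and symplectic characters of Koike and Terada~\cite{KT}.
The factorizations of~\cite{AB} were lifted to this setting by Albion~\cite[Sec.~6]{Alb}. We obtain a complete classification.

\begin{corollary}
For nonempty partitions $\alpha$ and $\beta$, the element $\mathit{rs}_{\alpha,\beta}$ is reducible in the ring of symmetric functions over $\CC$
if and only if $\alpha=\beta$, $\alpha\prec\beta$ or $\beta\prec\alpha$. If $\alpha\prec\beta$, then
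$\mathit{rs}_{\alpha,\beta}=o_\alpha\,\mathit{sp}_\beta$.
\end{corollary}
\begin{proof}
Take $N=2n$ with $n\ge|\alpha|+|\beta|+3$. Evaluation at $X$ is a degree-preserving bijection from symmetric functions of degree at most $n$ onto
the elements of $\Lambda_n$ of degree at most~$n$. It sends $\mathit{rs}_{\alpha,\beta}$ to $S_\lambda$, and sends $o_\alpha$ and $\mathit{sp}_\beta$ to
$o[\{\alpha_i+n-i\}]$ and $\so[\{\beta_i+n+1-i\}]/\Pi$. Now apply Theorem~\ref{thm1} and the equivalence in Subsection~\ref{alt}.
\end{proof}

\subsection{Pairs of rectangles}
For shapes built from two rectangles, the classification takes the following form.

\begin{corollary}
Let $p,q,r,s\ge1$ and $n\ge\max(r,s)+3$, and let $\lambda=((p+q)^r,q^{N-r-s},0^s)$. Then $S_\lambda$ is reducible if and only if
$(q-p,s-r)$ is one of
\[(0,0),\qquad\pm(1,0),\qquad\pm(0,1),\qquad\pm(1,-1).\]
\end{corollary}
\begin{proof}
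Here $\alpha=(p^r)$ and $\beta=(q^s)$. The integers below $p$ which are missing from $\{\alpha_i-i\}$ form the interval $[-r,p-r-1]$.
To obtain the set $\{\beta_i-i+1\}$ of a rectangle, the adjoined element must be $p$ or an endpoint of this interval.
So $\alpha\prec\beta$ if and only if $(q,s)$ is $(p,r+1)$, $(p-1,r)$ or $(p-1,r+1)$.
\end{proof}

\end{document}
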